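# A short proof of the Möller–Potočnik–Seifter theorem on sharply $k$-arc-transitive digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Möller, Potočnik and Seifter proved that their digraphs $\mathbb Z(\Delta,k)$ are $k$-arc-transitive but not $(k+1)$-arc-transitive for two classes of digraphs $\Delta$. We give one short, self-contained proof for both classes, under weaker hypotheses. Two $(k+1)$-arcs are told apart by asking whether the last vertex can be reached in $k$ steps from every out-neighbour of the first.

## 1. The theorem and previous work

A *digraph* is a set with a binary relation $\to$. Loops and infinite valencies are allowed. We write $\operatorname{out}(x)=\{y: x\to y\}$. An *$s$-arc* is a sequence $u_0\to u_1\to\dots\to u_s$. A digraph is *$s$-arc-transitive* if its automorphism group is transitive on $s$-arcs. It is *sharply $k$-arc-transitive* if it is $k$-arc-transitive but not $(k+1)$-arc-transitive.

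Let $\Delta$ be a digraph on $V$ and let $k\ge1$. The digraph $\mathbb Z(\Delta,k)$ has vertex set $\mathbb Z\times V^k$. Its arcs are
$$(i;v_0,\dots,v_{k-1})\to(i+1;w_0,\dots,w_{k-1}),$$
where $v_j\to w_j$ for $j\equiv i \pmod k$ and $v_j=w_j$ for all other $j$. We call $i$ the *level* of the vertex $(i;v_0,\dots,v_{k-1})$.

The statement of the theorem uses three more definitions.

- $\Theta_n$ is the digraph on $\mathbb Z_n$ (on $\mathbb Z$ if $n=\infty$) in which $x\to y$ if and only if $y-x\in\{0,1\}$.
- $\operatorname{CDHC}(\Delta)$, the *canonical double half-cover*, has vertex set $V\times\{0,1\}$ and an arc $(x,0)\to(y,1)$ for each arc $x\to y$ of $\Delta$.
- $\Delta$ is *stable* if every automorphism of $\operatorname{CDHC}(\Delta)$ maps each set $\{(x,0),(x,1)\}$ to itself or to a set disjoint from it.

**Theorem A** (Möller, Potočnik and Seifter [4, Theorem 11]). *For every $k\ge1$, the digraph $\mathbb Z(\Delta,k)$ is sharply $k$-arc-transitive in each of the following cases.*

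*(a) $\Delta=\Theta_n$ with $3\le n\le\infty$.*

*(b) $\Delta$ is connected, stable and symmetric ($x\to y$ implies $y\to x$), the digraph $\operatorname{CDHC}(\Delta)$ is arc-transitive, and some vertex of $\Delta$ has at least two out-neighbours.*

The last condition in (b) is not printed in [4], but it is necessary. It excludes only $K_2$ and a single vertex with or without a loop. For these three digraphs, $\mathbb Z(\Delta,k)$ is a disjoint union of directed lines or has no arcs, so the conclusion is false.

**Previous work.** Praeger [6] introduced the finite cyclic analogue of $\mathbb Z(\Delta,k)$ and proved that it is $k$-arc-transitive when $\Delta$ is an arc-transitive graph. Mansilla [3] constructed two-ended sharply $2$-arc-transitive digraphs.

The only proof of Theorem A that I know of is the one in [4]. It obtains $k$-arc-transitivity from infinite sequences of two-fold automorphisms, which for $\Theta_n$ come from "$\psi$-stable subgroups". It then proves sharpness separately for (a) and (b), by following the action of the stabiliser of a $k$-arc on two embedded copies of $\operatorname{CDHC}(\Delta)$, called alternets.

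More recently, Ding and Wu [1] treated the finite cyclic analogues for finite $\Delta$ with connected half-cover. They determined the full automorphism group, using the digraph of alternets and an induction on Praeger–Xu digraphs, and deduced a criterion for $s$-arc-transitivity.

**What is new.** A *two-fold automorphism* of $\Delta$ [2, 7] is a pair $(g,h)$ of permutations of $V$ such that
$$x\to y\iff g(x)\to h(y)\qquad\text{for all }x,y\in V.$$
These pairs form a group, which acts on the arcs by $(x,y)\mapsto(g(x),h(y))$. We prove the following common generalisation of (a) and (b).

**Theorem B.** *Suppose that $\Delta$ satisfies the following conditions.*

- **(T)** *Its two-fold automorphisms are transitive on its arcs.*
- **(R)** *There is a permutation $\rho$ of $V$ such that $x\to y\iff y\to\rho(x)$ for all $x,y\in V$.*
- **(N)** *There are two out-neighbourhoods that intersect but are not equal.*

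*Then $\mathbb Z(\Delta,k)$ is sharply $k$-arc-transitive for every $k\ge1$.*

The proof simplifies that of [4] in three ways.

1. Sharpness follows from a reachability property that is read off from the coordinates. No stabilisers, alternets or restrictions on automorphisms are needed.
2. A one-line recursion supplies all the sequences of two-fold automorphisms, in place of the $\psi$-stable subgroups.
3. Condition (R) lets one argument handle both (a) and (b).

The word coordinates below are essentially Praeger's [6]. Automorphisms of the form (2) appear in [4, Lemma 2] and in [1]. No result from these papers is assumed.

Sections 2 and 3 are the complete proof of Theorem A. Section 4 contains two supplements.

## 2. Proof of Theorem B

Write the vertex $(i;v_0,\dots,v_{k-1})$ as $[i;\,v_iv_{i+1}\cdots v_{i+k-1}]$, reading subscripts modulo $k$. The arcs of $\mathbb Z(\Delta,k)$ are then
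$$[i;\,xw]\to[i+1;\,wy],\qquad w\in V^{k-1},\quad x\to y .$$
Thus a step deletes the first letter of the word and appends one of that letter's out-neighbours. In $k$ steps each letter is replaced exactly once, which gives:

> **(1)** There is a $k$-arc from $[i;\,x_0\cdots x_{k-1}]$ to $[i+k;\,y_0\cdots y_{k-1}]$ if and only if $x_j\to y_j$ for all $j$. This $k$-arc is then unique.

**Transitivity on $k$-arcs.** The shift $[i;w]\mapsto[i+1;w]$ is an automorphism, so it suffices to compare two $k$-arcs starting at level $0$. By (1), they are given by arcs $x_j\to y_j$ and $x'_j\to y'_j$ of $\Delta$, for $0\le j<k$. For each such $j$, use (T) to choose a two-fold automorphism $(f_j,f_{j+k})$ taking $(x_j,y_j)$ to $(x'_j,y'_j)$. Extend $f_0,\dots,f_{2k-1}$ to a sequence $(f_t)_{t\in\mathbb Z}$ by
$$f_{t+2k}=\rho f_t\rho^{-1}.$$

By (R), the condition "$x\to y\iff g(x)\to h(y)$" is the same as "$y\to\rho(x)\iff h(y)\to\rho g(x)$". So $(g,h)$ is a two-fold automorphism if and only if $(h,\rho g\rho^{-1})$ is one. Hence $(f_t,f_{t+k})$ is a two-fold automorphism for every $t\in\mathbb Z$. Define
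$$F[i;\,z_0\cdots z_{k-1}]=[i;\,f_i(z_0)\cdots f_{i+k-1}(z_{k-1})].\tag{2}$$
This bijection sends $[i;xw]$ and $[i+1;wy]$ to $[i;f_i(x)w']$ and $[i+1;w'f_{i+k}(y)]$, with the same word $w'$. So it preserves arcs, and so does its inverse, which has the same form. It takes the endpoints of the first $k$-arc to those of the second. By (1), it takes the first $k$-arc to the second.

**Intransitivity on $(k+1)$-arcs.** Call a $(k+1)$-arc from $u$ to $v$ *full* if there is a $k$-arc to $v$ from every out-neighbour of $u$. Automorphisms preserve this property.

By (N), there are vertices $a,a'$ of $\Delta$ with a common out-neighbour $b$ and with $\operatorname{out}(a)\not\subseteq\operatorname{out}(a')$. Let $c\in\{a,a'\}$. Then $b\to\rho(c)$ by (R), so there is a $(k+1)$-arc
$$P_c:\qquad [0;\,a^k]\to\cdots\to[k;\,b^k]\to[k+1;\,b^{k-1}\rho(c)],$$
where powers denote repeated letters.

The out-neighbours of its first vertex are the vertices $[1;\,a^{k-1}z]$ with $z\in\operatorname{out}(a)$. By (1), there is a $k$-arc from such a vertex to the last vertex of $P_c$ if and only if $z\to\rho(c)$, that is, if and only if $c\to z$. So $P_c$ is full exactly when $\operatorname{out}(a)\subseteq\operatorname{out}(c)$. Thus $P_a$ is full and $P_{a'}$ is not. ∎

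## 3. Proof of Theorem A

We check the three conditions of Theorem B.

**(a)** Condition (R) holds with $\rho(x)=x+1$. Condition (N) holds because $\operatorname{out}(0)=\{0,1\}$, $\operatorname{out}(1)=\{1,2\}$ and $n\ge3$. For each $d$, the maps
$$(x,y)\mapsto(x+d,\;y+d)\qquad\text{and}\qquad(x,y)\mapsto(d-x,\;d+1-y)$$
are two-fold automorphisms, since they preserve $y-x$ or replace it by $1-(y-x)$. They take the arc $(0,0)$ to $(d,d)$ and to $(d,d+1)$ respectively. This gives (T).

**(b)** Condition (R) holds with $\rho=\mathrm{id}$. Every vertex of $\Delta$ has an out-neighbour, so $V\times\{0\}$ is the set of initial vertices of arcs in $\operatorname{CDHC}(\Delta)$. Every automorphism of $\operatorname{CDHC}(\Delta)$ therefore preserves both sides and is a two-fold automorphism of $\Delta$. This gives (T).

Let $a\ne a'$ have a common neighbour. If $\operatorname{out}(a)=\operatorname{out}(a')$, then the transposition of $(a,0)$ and $(a',0)$ is an automorphism of $\operatorname{CDHC}(\Delta)$. It takes $\{(a,0),(a,1)\}$ to $\{(a',0),(a,1)\}$, contradicting stability. This gives (N). ∎

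## 4. Two supplements

First, condition (N) is exactly what sharpness requires.

**Proposition C.** *If $\Delta$ satisfies (T) and (R) but not (N), then $\mathbb Z(\Delta,k)$ is $s$-arc-transitive for every $s\ge k$.*

*Proof.* The proof of $k$-arc-transitivity did not use (N). By induction on $s$, it suffices to interchange any two out-neighbours $[i+1;wy]$ and $[i+1;wy']$ of a vertex $[i;xw]$ by an automorphism fixing all vertices of level at most $i$.

The sets $\operatorname{out}(y)$ and $\operatorname{out}(y')$ both contain $\rho(x)$, so they are equal. The in-neighbourhoods of $y$ and $y'$ are $\operatorname{out}(\rho^{-1}y)$ and $\operatorname{out}(\rho^{-1}y')$. These both contain $x$, so they are equal too. Hence, for the transposition $\tau=(y\;y')$, both $(\tau,\mathrm{id})$ and $(\mathrm{id},\tau)$ are two-fold automorphisms. Formula (2), with $f_{i+k}=\tau$ and all other $f_t=\mathrm{id}$, gives the required automorphism. ∎

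Second, the same proof applies to the variants of the construction in [4]. For a digraph $\Sigma$, let $\Sigma(\Delta,k)$ have vertices $[p;w]$, where $p$ is a vertex of $\Sigma$ and $w\in V^k$. Its arcs are $[p;xw]\to[p';wy]$, where $w\in V^{k-1}$, $p\to p'$ and $x\to y$. A *level function* on $\Sigma$ is a map $\varphi$ from its vertices to $\mathbb Z$ or $\mathbb Z_q$ such that $\varphi(p')=\varphi(p)+1$ whenever $p\to p'$.

**Proposition D.** *Let $\Delta$ have finite out-valencies and satisfy (T), (R) and (N). Let $\Sigma$ be $k$-arc-transitive, with vertices $p,p'$ such that the number $r$ of $(k+1)$-arcs from $p$ to $p'$ is finite and positive. Suppose that $\Sigma$ has a level function $\varphi$. If $\varphi$ takes values in $\mathbb Z_q$, suppose also that the sequences $(f_t)$ of Section 2 can always be chosen with $f_{t+q}=f_t$. Then $\Sigma(\Delta,k)$ is sharply $k$-arc-transitive.*

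*Proof.* Automorphisms of $\Sigma$ act on the first coordinate. So we may assume that two given $k$-arcs lie over the same $k$-arc of $\Sigma$. After adding a constant to $\varphi$, they start at level $0$. Formula (2), with the subscript $i$ taken to be the value of $\varphi$ on the first coordinate, maps one to the other.

For $c\in\{a,a'\}$, the computation in Section 2 shows that there are exactly
$$r\,|\operatorname{out}(a)\cap\operatorname{out}(c)|$$
$(k+1)$-arcs from $[p;a^k]$ to $[p';b^{k-1}\rho(c)]$. These two numbers are positive and different, so $\Sigma(\Delta,k)$ is not $(k+1)$-arc-transitive. ∎

Taking $\Delta$ finite and $\Sigma$ a directed $q$-cycle gives finite examples. The periodicity condition holds in each of the following cases.

- $\Delta$ is symmetric and $2k\mid q$. Here $\rho=\mathrm{id}$.
- $\Delta$ is symmetric and arc-transitive, and $k\mid q$. Here we choose $f_{j+k}=f_j$.
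- $\Delta=\Theta_n$ and $kn\mid q$. Here the choices in Section 3 give $f_{j+mk}(x)=x+d_j$ or $f_{j+mk}(x)=d_j+m-x$.

For an integer-valued level function, $\Sigma(\Delta,k)$ is Neumann's direct fibre product [5] of $\Sigma$ and $\mathbb Z(\Delta,k)$. Taking $\Sigma$ to be a regular directed tree or a Diestel–Leader digraph gives the examples of [4] with infinitely many ends, or with one end and exponential growth.
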